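\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Det}{{\det}_\zeta(\Delta,\mathring\Delta)}

\begin{document}

\title{Determinant of Laplacian on Hurwitz spaces:\\ a short proof via the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $f$ be a meromorphic function on a compact Riemann surface $X$. Hillairet, Kalvin and Kokotov proved that the relative determinant of the Laplacian in the metric $|df|^2$ equals $C\det\Im\B\,|\tau|^2$, where $\B$ is the period matrix and $\tau$ is the Bergman tau-function. We give a short proof of this theorem for all genera and all multiplicities of poles and critical points. We move the conical points by an area preserving flow and differentiate the relative heat trace on the non-compact surface itself. The derivative involves the heat kernel only on annuli away from the singularities, and its integral over time produces the Schiffer projective connection. The proof uses no gluing formula, no $S$-matrix and no perturbation theory of eigenvalues. It includes the existence of the determinant.

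\section{Introduction}

\subsection{General part}

A nonconstant meromorphic function $f$ on a compact Riemann surface $X$ defines the flat metric $|df|^2$, with conical points at the zeros of $df$ and Euclidean or conical ends at the poles. The determinant of its Laplacian governs a free scalar field on a branched covering of the plane, and in this role it was computed formally by physicists \cite{Zam,Kn}. Since the area is infinite, a rigorous treatment has to use relative determinants \cite{Mu,HZ}.

For the compact flat surfaces defined by holomorphic one-forms, Kokotov and Korotkin \cite{KK-DG} expressed the determinant through a Bergman tau-function. The corresponding formula for $|df|^2$ is the main theorem of Hillairet, Kalvin and Kokotov \cite{HKK}. Building on \cite{Ca1,Ca2,HZ}, they first prove a gluing formula of Burghelea--Friedlander--Kappeler type at the bottom of the continuous spectrum and use it to close up the ends. They then differentiate the eigenvalues of the resulting compact surface and sum the derivatives by means of the $S$-matrix of a conical point. Finally, they relate the value of this matrix at zero to the Schiffer projective connection. The $S$-matrix method was later applied to pullbacks of the round metric \cite{KalKok,Liou}. In the recent paper \cite{Liou} powers of the resolvent are differentiated in trace norm, but the analysis of boundary data at the conical points is retained.

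The purpose of the present paper is to reach the theorem of \cite{HKK} without these steps.

\subsection{Results and organization of the paper}

Let $\Hcal$ be the Hurwitz space of pairs $(X,f)$, where $X$ is connected of genus $g$, the function $f$ has $K$ poles of fixed orders $k_1,\dots,k_K$, and $df$ has zeros $P_1,\dots,P_M$ of fixed orders $\ell_1,\dots,\ell_M$. The critical values $z_m=f(P_m)$, which need not be distinct, are local coordinates (moduli) on $\Hcal$. Let $\Delta\ge0$ be the Friedrichs Laplacian of $|df|^2$. Let $\mathring\Delta$ be the Friedrichs Laplacian on the disjoint union $\mathring X$ of the cones $(\C,|d(y^{k_j})|^2)$. Identify $L^2(X)$ with $L^2(\mathring X)$ by a unitary map that extends the natural identification of the ends, and put
\[
h(t)=\Tr\bigl(e^{-t\Delta}-e^{-t\mathring\Delta}\bigr).
\]
We shall see that this trace exists and does not depend on the choice of the map.

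\begin{thm}\label{T1}
One has $h(t)=a_0+O(t)$ as $t\to0+$. For $-1<s<0$ the integrals in the regularized Mellin transform
\begin{equation}\label{zeta}
\zeta(s)=\frac1{\Gamma(s)}\left(\frac{a_0}s+\int_0^1t^{s-1}(h(t)-a_0)\,dt+\int_1^\infty t^{s-1}h(t)\,dt\right)
\end{equation}
converge absolutely, and there is a real number $Z$ such that
\[
\zeta(s)=a_0+(K-1)\,s\ln(-s)+Zs+o(s),\qquad s\to0-.
\]
\end{thm}

Following \cite{HKK}, set $\Det=e^{-Z}$. For $K=1$ this is $e^{-\zeta'(0-)}$. (In \cite{HKK} the tips of the cones lie over an arbitrary point $z_0$. This amounts to replacing $f$ by $f-z_0$, which does not change the right hand sides below.)

Let $\B$ be the matrix of $b$-periods of $X$, with $\det\Im\B=1$ for $g=0$. Let $S_B$ be the Bergman projective connection and $S_f$ the Schwarzian derivative of $f$.

\begin{thm}\label{T2}
The determinant is a $C^1$ function of the moduli, and
\begin{equation}\label{var}
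\partial_{z_m}\ln\frac{\Det}{\det\Im\B}=-\frac1{12\pi i}\oint_{P_m}\frac{S_B-S_f}{df},\qquad m=1,\dots,M.
\end{equation}
\end{thm}

Integration of this system gives the main theorem of \cite{HKK}.

\begin{thm}\label{T3}
Let $\tau(X,f)$ be given by \eqref{tau01} for $g=0,1$ and by \eqref{taug} for $g>1$. Then
\[
\Det=C\,\det\Im\B\;|\tau|^2,
\]
where $C$ depends only on the connected component of $\Hcal$.
\end{thm}

The proof rests on two formulas for the function $T_t(x)=\partial_x\partial_yp_t(x,y)|_{y=x}$, where $p_t$ is the heat kernel of $\Delta$ and the derivatives are holomorphic ones in the local parameter $f$:
\[
\dot h(t)=8t\,\Re\int_X\bar\partial V\;T_t\,dA,\qquad\quad
\int_0^\infty T_t\,dt=-\frac1{24\pi}\,\frac{S_{Sch}-S_f}{(df)^2}.
\]
Here $V$ is a divergence free vector field that moves the conical points, and $S_{Sch}$ is the Schiffer projective connection. The function $\bar\partial V$ vanishes near the conical points and in the ends, so the cone angles play no role.

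The second formula is a rigorous form of the physicists' expression for the mean stress tensor \cite{DFMS,Zam,Kn}. Varying a determinant by Duhamel's formula goes back to Ray and Singer \cite{RS}. For smooth compact surfaces, the pairing of a Beltrami differential with the regular part of a differentiated Green function is also classical, see \cite{Fay}. The device of moving a conical point by a compactly supported diffeomorphism is taken from \cite{HKK}. Our contribution is to show that this scheme works directly on the singular non-compact surface. The estimate that makes it work, in the absence of a spectral gap, is Lemma~\ref{Lest}.

No result of \cite{HKK} is used. Besides textbook elliptic theory, we quote Krein's trace formula, the prime form expression of the Green function, and Rauch's formula. Like the authors of \cite{HKK}, we also quote the purely function-theoretic fact that $\partial_{z_m}\ln\tau$ is the right hand side of \eqref{var} \cite{KK-IMRN,KKZ,KS}. We need it only for simple critical points.

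Section~2 deals with the long time behaviour of $h$ and serves only to show that the determinant exists. The two formulas for $T_t$ are proved in Sections~3 and~4, and Theorems~\ref{T1} and~\ref{T2} are deduced at the end of Section~4. Section~5 contains the proof of Theorem~\ref{T3} and an example.

\section{The relative heat trace as a functional on Hurwitz space}

\subsection{The flat Laplacian}

Let $X'$ be $X$ with the zeros and poles of $df$ removed. On $X'$ we use $f$ as a local parameter, so that $\Delta=-4\partial\bar\partial$. We write $dA$ for the area element, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the $L^2$ product and norm. The form domain $H$ of $\Delta$ is the closure of $C_c^\infty(X')$ with respect to any of the forms
\[
q_\mu(u)=\|du\|^2+\mu\|u\|^2,\qquad \mu>0.
\]
The norm $\|du\|$ is conformally invariant, and a point can be cut off by a logarithmic cutoff function of arbitrarily small energy. Hence elements of $H$ need not vanish at the conical points. For the same reason, if $U$ is smooth on the compact surface $X$, then $dU$ lies in the $L^2$ closure of $dH$.

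Fix $R>\max|z_m|$. The curve $\Sigma=\{|f|=R\}$ separates the connected set $X_-=\{|f|<R\}$ from the union $X_+$ of the ends. In the $j$-th end we write $f=re^{ik_j\vartheta}$ with $\vartheta\in\mathbb R/2\pi\mathbb Z$. Let $\Delta^D=\Delta_-\oplus\Delta_+$ be the Laplacian with the Dirichlet condition on $\Sigma$. On $X_-$ our metric is majorized by a smooth conformal metric. Therefore the Poincar\'e inequality holds on $X_-$ and, by the min-max principle, the $n$-th eigenvalue of $\Delta_-$ is at least $cn$ with $c>0$. In particular, $\Tr e^{-t\Delta_-}$ is finite and decays exponentially.

\subsection{The resolvent at small negative energies}

As in \cite{Ca2,HKK}, the leading term at low energy comes from constant data on $\Sigma$. For the remainder an integrable upper bound will suffice.

\begin{lem}\label{Lres}
For $0<\mu\le1$ the operator $(\Delta+\mu)^{-1}-(\Delta^D+\mu)^{-1}$ is nonnegative and has finite trace $F(\mu)$. Moreover,
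\[
L(\mu):=\int_\mu^1F(\lambda)\,d\lambda=\ln\ln\frac1\mu+\mathrm{const}+o(1),\qquad\mu\to0+.
\]
\end{lem}

\begin{proof}
For $\psi\in H^{1/2}(\Sigma)$ let $\Pi_\mu\psi\in H$ be the extension of $\psi$ that minimizes $q_\mu$. The range of $\Pi_\mu$ is the $q_\mu$-orthogonal complement of the form domain of $\Delta^D$. Thus, if $u_0,u_1,\dots$ is a $q_\mu$-orthonormal basis of this range, the difference of the resolvents is $\sum\langle\cdot,u_i\rangle u_i$, and $F(\mu)=\sum\|u_i\|^2$.

The function $\mu\mapsto q_\mu(\Pi_\mu\psi)$ is a minimum of nonnegative increasing affine functions. So it is concave, its derivative equals $\|\Pi_\mu\psi\|^2$ almost everywhere, and
\begin{equation}\label{int}
\int_0^1\|\Pi_\mu\psi\|^2\,d\mu<\infty .
\end{equation}
Put $c(\mu)=q_\mu(\Pi_\mu1)$ and take $u_0=c(\mu)^{-1/2}\,\Pi_\mu1$. Then $\|u_0\|^2=(\ln c)'(\mu)$ almost everywhere. It is therefore enough to prove that $c(\mu)\ln(1/\mu)$ has a positive limit and that $\sum_{i\ge1}\|u_i\|^2$ is finite and integrable over $(0,1]$.

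Let $w=1$ on $X_-$ and $w=K_0(\sqrt\mu\,r)/K_0(\sqrt\mu\,R)$ on $X_+$, where $K_\nu$ denotes the modified Bessel function. For $u\in H$ Green's formula gives
\begin{equation}\label{green}
q_\mu(u,w)=\kappa\int_\Sigma u+\mu\int_{X_-}u\,dA,\qquad
\kappa=\frac{\sqrt\mu\,K_1(\sqrt\mu\,R)}{K_0(\sqrt\mu\,R)}\sim\frac2{R\ln(1/\mu)} .
\end{equation}
Since $\Pi_\mu1=w$ on $X_+$, we have $\kappa|\Sigma|\le c(\mu)\le q_\mu(w)=\kappa|\Sigma|+O(\mu)$. This proves the first claim.

If $u$ is in the closed span of $u_1,u_2,\dots$, then $q_\mu(u,w)=q_\mu(u,\Pi_\mu1)=0$. By \eqref{green}, some convex combination of the means of $u$ over $\Sigma$ and over $X_-$ vanishes. By the Poincar\'e and trace inequalities these means differ by $O(\|du\|)$, so both are $O(\|du\|)$. It follows that $\|u\|^2_{H^{1/2}(\Sigma)}\le Cq_\mu(u)$ with $C$ independent of $\mu$. As $u=\Pi_\mu(u|_\Sigma)$, we can use the Hilbert--Schmidt norm of $\Pi_\mu:H^{1/2}(\Sigma)\to L^2(X)$ to get
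\begin{equation}\label{HS}
\sum_{i\ge1}\|u_i\|^2\le C\sum_{j=1}^K\sum_{n\in\mathbb Z}\frac{\|\Pi_\mu\psi_{jn}\|^2}{1+|n|},
\end{equation}
where $\psi_{jn}$ equals $e^{in\vartheta}$ on the $j$-th circle of $\Sigma$ and zero on the others.

Each term in \eqref{HS} is integrable by \eqref{int}. It remains to check that $\|\Pi_\mu\psi_{jn}\|^2=O(1/|n|)$, uniformly in $\mu$, when $\nu=|n|/k_j>1$. On $X_+$ this follows from
\[
|\Pi_\mu\psi_{jn}|\le K_\nu(\sqrt\mu\,r)/K_\nu(\sqrt\mu\,R)\le(R/r)^\nu .
\]
On $X_-$ let $b$ be the harmonic function $(r/R)^\nu e^{in\vartheta}$ multiplied by a fixed cutoff function, supported in a collar of the $j$-th circle and equal to $1$ near it. Then $\|b\|^2=O(1/|n|)$, the norm $\|\Delta b\|$ is exponentially small in $|n|$, and $\Pi_\mu\psi_{jn}=b-(\Delta_-+\mu)^{-1}(\Delta+\mu)b$. Since $\Delta_-^{-1}$ is bounded, the estimate follows.
\end{proof}

\subsection{Long time behaviour}

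We use Krein's theorem \cite[Chapter 8]{Ya} in the following form. Let $A_1,A_2\ge0$ be self-adjoint operators whose resolvents differ by a trace class operator. Then there is $\xi\in L^1(\mathbb R_+,(1+\lambda)^{-2}d\lambda)$ such that, for $\phi(\lambda)=e^{-t\lambda}$ and for $\phi(\lambda)=(\lambda+\mu)^{-1}$, the operator $\phi(A_1)-\phi(A_2)$ is of trace class and has trace $\int\phi'\xi\,d\lambda$.

By Lemma~\ref{Lres} and Fubini's theorem, $h_X^D(t)=\Tr(e^{-t\Delta}-e^{-t\Delta^D})$ is therefore defined, and
\begin{equation}\label{lap}
F(\mu)=\int_0^\infty e^{-\mu t}h^D_X(t)\,dt .
\end{equation}
Moreover $h_X^D\ge0$, because the Dirichlet condition decreases the heat kernel. All this applies also to each cone $\mathring X_j$ of $\mathring X$, which corresponds to the pair $(\mathbb P^1,y^{k_j})$. The operator $\Delta_+$ is the same for $X$ and $\mathring X$, so
\begin{equation}\label{split}
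h(t)=h_X^D(t)-\sum_{j=1}^Kh^D_{\mathring X_j}(t)+\Tr e^{-t\Delta_-}-\Tr e^{-t\mathring\Delta_-}.
\end{equation}
Thus $h$ exists and does not depend on how $L^2(X_-)$ is identified with $L^2(\mathring X_-)$.

\begin{prop}\label{Plong}
For $\eps>0$ the integral $\int_1^\infty t^{-1-\eps}h(t)\,dt$ converges absolutely. As $\eps\to0+$ it equals $(K-1)\ln\eps+\mathrm{const}+o(1)$.
\end{prop}

\begin{proof}
By Lemma~\ref{Lres}, the function $L(e^{-y})-\ln(1+y)$ is bounded on $[0,\infty)$ and has a limit at infinity. Hence
\[
\int_0^1\mu^\eps F(\mu)\,d\mu=\eps\int_0^1\mu^{\eps-1}L(\mu)\,d\mu=\int_0^\infty e^{-y}L(e^{-y/\eps})\,dy=-\ln\eps+\mathrm{const}+o(1).
\]
Substitute \eqref{lap} on the left and change the order of integration, which is allowed since $h_X^D\ge0$. The difference
\[
\int_0^1\mu^\eps e^{-\mu t}\,d\mu-\Gamma(1+\eps)\,t^{-1-\eps}\,\mathbf 1_{\{t>1\}}
\]
is continuous in $\eps\in[0,1]$ and is uniformly $O(e^{-t})$, while $\int_0^\infty e^{-t}h_X^D\,dt=F(1)<\infty$. Since $\Gamma(1+\eps)=1+O(\eps)$, we obtain
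\[
\int_1^\infty t^{-1-\eps}h_X^D(t)\,dt=-\ln\eps+\mathrm{const}+o(1).
\]
The same holds for each of the $K$ cones, and \eqref{split} gives the result.
\end{proof}

\section{The heat kernel and the Schiffer projective connection}

\subsection{Estimates in a flat disc}

Call a disc in $X'$ \emph{flat} if $f$ maps it bijectively onto a Euclidean disc, and identify it with its image. Let $B$ be a disc of radius $\rho$ such that the concentric disc $2B$ is flat. The Euclidean heat kernel $p^0_t(x,y)=(4\pi t)^{-1}e^{-|x-y|^2/4t}$ satisfies
\begin{equation}\label{flat}
\partial_x\partial_yp_t^0=-\frac{(\bar x-\bar y)^2}{16t^2}\,p_t^0,\qquad
\int_0^\infty\partial_x\partial_yp^0_t\,dt=-\frac1{4\pi(x-y)^2}\quad(x\ne y).
\end{equation}
Put $Q_t=\partial_x\partial_y(p_t-p^0_t)$ on $B\times B$. By \eqref{flat} we have $Q_t(x,x)=T_t(x)$.

\begin{lem}\label{Lest}
There is a constant $C$, depending only on $\rho$, such that for $x,y\in B$ and $j=0,1$
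\[
\sup_{t>0}|\nabla^jQ_t(x,y)|+\int_0^\infty|\nabla^jQ_t(x,y)|\,dt\le C .
\]
\end{lem}

\begin{proof}
For $t\le1$ we use finite propagation speed, as in \cite{CGT}. With $\gamma_t(s)=(4\pi t)^{-1/2}e^{-s^2/4t}$,
\[
(-\Delta)^ne^{-t\Delta}=\int_{\mathbb R}\gamma_t^{(2n)}(s)\cos(s\sqrt\Delta)\,ds .
\]
If $u\in C_c^\infty(\frac32B)$ and $|s|<\rho/2$, the Euclidean wave with initial data $(u,0)$ stays in $2B$, so it coincides with $\cos(s\sqrt\Delta)u$. The integral of $|\gamma_t^{(2n)}|$ over $|s|\ge\rho/2$ is bounded in $t$. Hence each kernel $\Delta_x^k\Delta_y^l(p_t-p_t^0)$ defines an operator on $L^2(\frac32B)$ that is bounded uniformly in $t\le1$. Interior elliptic estimates now bound all derivatives of $p_t-p_t^0$ on $B\times B$.

For $t\ge1$ it suffices to estimate the derivatives of $p_t$, since $p_t^0$ is the special case $f=\mathrm{id}$. Let $D$ be one of the operators $\partial$, $\partial^2$, $\bar\partial\partial$, and put $a=D_xp_{1/2}(x,\cdot)$. For $u\in H$ let $U=e^{-\Delta/2}u$. In the flat disc $\partial$ commutes with $\Delta$, so the interior elliptic estimate for $\partial U$ and the spectral theorem give
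\[
\Bigl|\int_X au\,dA\Bigr|=|DU(x)|\le C\bigl(\|dU\|+\|d\Delta^2U\|\bigr)\le C_1\min(\|u\|,\|du\|).
\]
In particular $\|a\|\le C_1$. Now take $u=\int_0^Ne^{-t\Delta}\bar a\,dt$ and set
\[
I_N=\int_X au\,dA=\int_0^N\|e^{-t\Delta/2}a\|^2\,dt .
\]
Then $\|du\|^2=\langle(1-e^{-N\Delta})\bar a,u\rangle\le I_N$. So $I_N\le C_1\sqrt{I_N}$, that is, $I_N\le C_1^2$ for all $N$.

Finally, if $a'$ is defined in the same way from $D'$ and $y$, the semigroup property gives
\[
|D_xD'_yp_{1+t}(x,y)|\le\|e^{-t\Delta/2}a\|\,\|e^{-t\Delta/2}a'\| .
\]
Both the supremum and the integral of the right hand side over $t>0$ are at most $C_1^2$.
\end{proof}

\subsection{Integration over time}

Choose a canonical basis of cycles on $X$. Let $v=(v_1,\dots,v_g)$ be the normalized holomorphic differentials, $E$ the prime form, and $W=d_xd_y\ln E$ the canonical bidifferential. The Schiffer bidifferential is
\[
\mathcal S(x,y)=W(x,y)-\pi\sum_{\alpha,\beta}(\Im\B)^{-1}_{\alpha\beta}v_\alpha(x)v_\beta(y).
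\]
In a local parameter, $W-(x-y)^{-2}$ and $\mathcal S-(x-y)^{-2}$ restrict to $\frac16S_B$ and $\frac16S_{Sch}$ on the diagonal. This defines the two projective connections, and
\begin{equation}\label{conn}
S_{Sch}=S_B-6\pi\sum_{\alpha,\beta}(\Im\B)^{-1}_{\alpha\beta}v_\alpha v_\beta .
\end{equation}
In the local parameter $f$ the Schiffer connection is the function $S=(S_{Sch}-S_f)/(df)^2$, which is holomorphic on $X'$.

Let $G$ be the Green function of any smooth conformal metric on the compact surface $X$. Up to adding a function of $x$ and a function of $y$, it equals
\[
-\frac1{2\pi}\ln|E(x,y)|+\frac12\Bigl(\Im\int_x^yv\Bigr)\cdot(\Im\B)^{-1}\Bigl(\Im\int_x^yv\Bigr),
\]
see \cite{Fay}. Thus $\partial_x\partial_yG=-\mathcal S/4\pi$ off the diagonal. For $g=0$ all terms containing $\B$ are absent.

\begin{prop}\label{Psch}
On $X'$ one has $\displaystyle\int_0^\infty T_t\,dt=-\frac{S}{24\pi}$.
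\end{prop}

\begin{proof}
For $\varphi\in C_c^\infty(B)$ put
\[
U=\int_XG(\cdot,y)\,\partial\varphi(y)\,dA(y),\qquad U_N=\int_0^Ne^{-t\Delta}\partial\varphi\,dt .
\]
The function $U$ is smooth on the compact surface. Since $\int\partial\varphi\,dA=0$, it satisfies $\langle dU,du\rangle=\langle\partial\varphi,u\rangle$ for all $u\in H$. As $\Delta U_N=(1-e^{-N\Delta})\partial\varphi$, we get
\[
\langle dU-dU_N,du\rangle=\langle\partial\varphi,e^{-N\Delta}u\rangle=\langle dU,de^{-N\Delta}u\rangle .
\]
Here $\|de^{-N\Delta}u\|\le\min(\|du\|,N^{-1/2}\|u\|)$, and $dU-dU_N$ lies in the closure of $dH$. Hence $dU-dU_N$ is bounded in $L^2$ and tends weakly to zero as $N\to\infty$.

Test $\partial U_N\to\partial U$ against functions supported in $B\setminus\operatorname{supp}\varphi$ and integrate by parts in $y$. By Lemma~\ref{Lest} and \eqref{flat} we may pass to the limit under the integral sign, and we find that off the diagonal
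\[
\int_0^\infty Q_t(x,y)\,dt=\partial_x\partial_yG+\frac1{4\pi(x-y)^2}=-\frac1{4\pi}\Bigl(\mathcal S(x,y)-\frac1{(x-y)^2}\Bigr).
\]
The left hand side is Lipschitz on $B\times B$ by Lemma~\ref{Lest}. It remains to let $y\to x$.
\end{proof}

\section{Variational formulas with respect to moduli}

\subsection{Moving the conical points by an area preserving flow}

Let $\Omega_m$ be the component of $\{|f-z_m|<3\rho\}$ that contains $P_m$. Take $\rho$ so small that the $\Omega_m$ are disjoint discs on which $f$ is ramified only at $P_m$. Fix $w\in\C^M$ and a real $\chi\in C_c^\infty(\{|z|<2\rho\})$ equal to $1$ for $|z|\le\rho$. Consider the vector field $\dot z=V_m(z)$ in the plane, where
\[
V_m=2i\,\bar\partial\bigl[\chi(z-z_m)\,\Im\bigl(w_m(\bar z-\bar z_m)\bigr)\bigr].
\]
It equals $w_m$ for $|z-z_m|\le\rho$, and its divergence $2\Re\,\partial V_m$ vanishes. So its flow $\Phi^m_\sigma$ preserves area.

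For small real $\sigma$ put $f_\sigma=\Phi^m_\sigma\circ f$ on each $\Omega_m$, and $f_\sigma=f$ elsewhere. With the complex structure that makes $f_\sigma$ holomorphic we obtain the point $(X_\sigma,f_\sigma)$ of $\Hcal$ with moduli $z_m+\sigma w_m$. The metrics $|df_\sigma|^2$ have the same area element and coincide outside a compact subset of $X'$. Their Laplacians $\Delta_\sigma$ therefore act in one space $L^2(X)$, and their relative heat traces satisfy
\[
h_\sigma(t)-h(t)=\Tr\bigl(e^{-t\Delta_\sigma}-e^{-t\Delta}\bigr).
\]
On $X_\sigma$ we write $V$ for the function equal to $V_m\circ f_\sigma$ on $\Omega_m$ and to zero elsewhere. Then $\bar\partial V$ is supported in the annuli $\{\rho\le|f_\sigma-z_m|\le2\rho\}\subset\Omega_m$. Every point of these annuli is the centre of a flat disc of radius $\rho/2$, so Lemma~\ref{Lest} applies there uniformly in $\sigma$.

\begin{prop}\label{Pvar}
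Let $T^\sigma_t$ denote the function $T_t$ of $(X_\sigma,f_\sigma)$. For every $t>0$,
\begin{equation}\label{dh}
\frac{d}{d\sigma}h_\sigma(t)=8t\,\Re\int_{X_\sigma}\bar\partial V\;T_t^\sigma\,dA .
\end{equation}
\end{prop}

\begin{proof}
By the group property of the flow it suffices to consider $\sigma=0$; we use only that $V$ is divergence free, compactly supported and constant near each conical point. Since $f_\sigma=f+\sigma V+O(\sigma^2)$ has Jacobian $1$, the Dirichlet integral of a real function $u$ in the metric $|df_\sigma|^2$ is $4\int|\partial f_\sigma\,\bar\partial u-\bar\partial f_\sigma\,\partial u|^2dA$. Differentiating at $\sigma=0$ and using $\Re\,\partial V=0$, we get
\begin{equation}\label{dq}
\langle\dot\Delta u,u\rangle=-8\,\Re\int_X\bar\partial V\,(\partial u)^2\,dA .
\end{equation}

The coefficients of the differential operator $\Delta_\sigma-\Delta$ are smooth in all variables, vanish at $\sigma=0$, and are supported in a fixed compact subset of $X'$. By interior elliptic regularity, $\Delta_\sigma$ and $\Delta$ have the same domain. For the same reason, if $s$ is bounded away from zero, then $(\Delta_\sigma-\Delta)e^{-s\Delta}$ and $(\Delta_\sigma-\Delta)e^{-s\Delta_\sigma}$ map $L^2$, with norm $O(\sigma)$, into the functions of Sobolev class $H^3$ supported in that compact set. The embedding of the latter space in $L^2$ is of trace class. In Duhamel's formula
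\[
e^{-t\Delta_\sigma}-e^{-t\Delta}=-\int_0^te^{-(t-s)\Delta_\sigma}(\Delta_\sigma-\Delta)e^{-s\Delta}\,ds
\]
one of the numbers $s$, $t-s$ is at least $t/2$. So the integrand is $O(\sigma)$ in trace norm, uniformly in $s$. In particular $e^{-t\Delta_\sigma}\to e^{-t\Delta}$ in norm for each $t>0$. Dividing by $\sigma$ and using dominated convergence and the cyclicity of the trace, we obtain
\[
\dot h(t)=-t\,\Tr\bigl(e^{-t\Delta/2}\dot\Delta\,e^{-t\Delta/2}\bigr).
\]
Compute this trace by \eqref{dq} in a real orthonormal basis $e_i$ of $L^2(X)$. By Parseval's identity,
\[
\sum_i\bigl(\partial e^{-t\Delta/2}e_i(x)\bigr)^2=\int_X\bigl(\partial_xp_{t/2}(x,y)\bigr)^2dA(y)=T_t(x),
\]
and the series is dominated by the locally bounded function $\|\partial_xp_{t/2}(x,\cdot)\|^2$. This gives \eqref{dh}.
\end{proof}

\subsection{Existence and variation of the determinant}

\begin{proof}[Proof of Theorem~\ref{T1}]
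Take $w_m=z_m$. Then $(X_\sigma,f_\sigma)$ has the moduli $(1+\sigma)z_m$, so it is the point $(X,(1+\sigma)f)$ of $\Hcal$. Since the reference cones are invariant under dilations, $h_\sigma(t)=h\bigl(t/(1+\sigma)^2\bigr)$. Proposition~\ref{Pvar} now says that
\[
h'(t)=-4\,\Re\int_X\bar\partial V\;T_t\,dA .
\]
This is bounded by Lemma~\ref{Lest}, whence $h(t)=a_0+O(t)$. The remaining assertions follow from Proposition~\ref{Plong} with $\eps=-s$ and from the expansion $1/\Gamma(s)=s+\gamma s^2+O(s^3)$, where $\gamma$ is Euler's constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $w$ be arbitrary. By Proposition~\ref{Pvar} and Lemma~\ref{Lest}, the function
\[
\frac{h_\sigma(t)-h(t)}t=8\,\Re\int_0^\sigma d\sigma'\int_{X_{\sigma'}}\bar\partial V\;T_t^{\sigma'}\,dA
\]
is bounded, and its integral over $t\in(0,\infty)$ converges absolutely as a triple integral. By \eqref{zeta} and dominated convergence,
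\[
Z_\sigma-Z=\lim_{s\to0-}\frac{\zeta_\sigma(s)-\zeta(s)}s=\int_0^\infty\frac{h_\sigma(t)-h(t)}t\,dt .
\]
Integrating first in $t$ and applying Proposition~\ref{Psch}, we get
\[
Z_\sigma-Z=-\frac1{3\pi}\,\Re\int_0^\sigma d\sigma'\int_{X_{\sigma'}}\bar\partial V\;S\,dA .
\]
For any function $\phi$ holomorphic on $X'$, Stokes' formula on the annuli gives
\begin{equation}\label{stokes}
\int_X\bar\partial V\;\phi\,dA=-\frac1{2i}\sum_mw_m\oint_{P_m}\phi\,df .
\end{equation}
We apply it to $\phi=S$. The contour integrals depend continuously on the moduli, so $\ln\Det=-Z$ is a $C^1$ function and
\begin{equation}\label{varS}
\partial_{z_m}\ln\Det=-\frac1{12\pi i}\oint_{P_m}\frac{S_{Sch}-S_f}{df}.
\end{equation}

The infinitesimal Beltrami coefficient of our deformation is $\bar\partial V$. Rauch's formula \cite{Ra,Fay} states that $\dot\B_{\alpha\beta}=-2i\int_X\bar\partial V\,v_\alpha v_\beta\,(df)^{-2}\,dA$. By \eqref{stokes}, $\B$ is holomorphic in the moduli and $\partial_{z_m}\B_{\alpha\beta}=\oint_{P_m}v_\alpha v_\beta/df$. Hence
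\[
\partial_{z_m}\ln\det\Im\B=\frac1{2i}\sum_{\alpha,\beta}(\Im\B)^{-1}_{\alpha\beta}\oint_{P_m}\frac{v_\alpha v_\beta}{df}.
\]
Subtracting this from \eqref{varS} and using \eqref{conn}, we arrive at \eqref{var}.
\end{proof}

\section{Integration of the variational equations}

\subsection{Explicit expressions for $\tau$}

Write the divisor of $df$ as $\sum d_kp_k$, where $p_1$ is the pole of $f$ of order $k_1$. Differentials are evaluated at $p_k$ in the distinguished local parameter $x_k$. It equals $(f-f(p_k))^{1/(d_k+1)}$ at a zero of $df$ and $f^{1/(d_k+1)}$ at a pole. At all other points the local parameter is $f$.

For $g=0$ let $U:X\to\mathbb P^1$ be the biholomorphic map with $U=f^{1/k_1}+o(1)$ at $p_1$. For $g=1$ let $\theta_1$ be the odd Jacobi theta-function. Put
\begin{equation}\label{tau01}
\tau=\prod_{k\ne1}\Bigl(\frac{dU}{dx_k}(p_k)\Bigr)^{-d_k/12}\quad(g=0),\qquad
\tau=\theta_1'(0|\B)^{2/3}\prod_k\Bigl(\frac{v_1}{dx_k}(p_k)\Bigr)^{-d_k/12}\quad(g=1).
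\end{equation}
For $g>1$ take $x\in X'$. Let $\mathcal A=\sum d_k\int_x^{p_k}v$, let $\mathbf K$ be the vector of Riemann constants with base point $x$, and define $\mathbf n,\mathbf n'\in\mathbb Z^g$ by $\mathcal A+2\mathbf K+\B\mathbf n+\mathbf n'=0$. With $\mathcal W$ the Wronskian of $v_1,\dots,v_g$, put
\begin{equation}\label{taug}
\tau=\left(\frac{\bigl(\sum_\alpha v_\alpha(x)\partial_\alpha\bigr)^g\theta(\mathbf K;\B)}{\mathcal W(x)}\right)^{2/3}
e^{-\frac{\pi i}6(\B\mathbf n+4\mathbf K)\cdot\mathbf n}\;
\frac{\prod_{k<l}E(p_k,p_l)^{d_kd_l/6}}{\prod_kE(x,p_k)^{(g-1)d_k/3}} .
\end{equation}
The modulus $|\tau|$ does not depend on the paths from $x$ to the $p_k$. Indeed, $a$-cycles have no effect on it. Carrying $p_k$ around $b_\alpha$ multiplies the last fraction, in modulus, by $|\exp(\frac{\pi i}6d_k^2\B_{\alpha\alpha}+\frac{\pi i}3d_k\mathcal A_\alpha)|$, and this is cancelled by the change $\mathbf n_\alpha\mapsto\mathbf n_\alpha-d_k$ in the exponential.\footnote{This fixes the sign of $\mathbf n$. In the arXiv versions of \cite{HKK,KKZ} the defining relation is printed with the opposite sign, which is immaterial when $\mathbf n=0$.} If $df$ has a simple zero, one can thus arrange that $\mathbf n=\mathbf n'=0$.

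We quote the following result from \cite[Theorem 2]{KS} for $g\le1$, and from \cite{KK-IMRN} and \cite[Theorem 1]{KKZ} for $g>1$. (The functions considered in \cite{KS} and \cite{KKZ} are $\tau^{-1/2}$ and $\tau^{24}$.) \emph{If the zeros of $df$ are simple and their critical values are distinct, then $\tau$ is locally a nonvanishing holomorphic function of the moduli, and}
\begin{equation}\label{taueq}
\partial_{z_m}\ln\tau=-\frac1{12\pi i}\oint_{P_m}\frac{S_B-S_f}{df}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
We first extend \eqref{taueq} to all of $\Hcal$. Coinciding critical values are covered by continuity. If $\ell_m>1$, remove the part $|f-z_m|<\rho$ of $\Omega_m$ and glue in the disc $\{y:|y^{\ell_m+1}-\eps y|<\rho\}$ with the function $z_m+y^{\ell_m+1}-\eps y$. Doing this for all such $m$ gives a family $(X^\eps,f^\eps)$ that is holomorphic in $\eps$ and in the moduli, and equals $(X,f)$ at $\eps=0$.

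For small $\eps\ne0$ the point $P_m$ splits into $\ell_m$ simple critical points. Their $y$-coordinates, their distinguished parameters as functions of $y$, and the differences between their critical values and $z_m$ depend only on $\eps$. Summing \eqref{taueq} over these points, we see that it holds for $(X^\eps,f^\eps)$ with the fixed contour $|f-z_m|=2\rho$. In the parameter $y$ one has $E(y,y')=(y'-y)(1+o(1))$ as $y,y'\to0$. So \eqref{tau01} and \eqref{taug} show that
\[
\tau(X^\eps,f^\eps)=c(\eps)\,\tau(X,f)\,(1+o(1)),\qquad\eps\to0+,
\]
locally uniformly in the moduli, with $c(\eps)$ independent of them. These functions are holomorphic, so their logarithmic derivatives converge. This gives \eqref{taueq} for $(X,f)$.

By \eqref{var} and \eqref{taueq}, the real function $\ln\bigl(\Det/(\det\Im\B\,|\tau|^2)\bigr)$ is annihilated by every $\partial_{z_m}$, so it is locally constant. The product $\det\Im\B\,|\tau|^2$ does not depend on the basis of cycles, by the transformation laws of the theta-function and the prime form (see \cite[Lemma 4]{KKZ}). Hence this function is constant on each connected component of $\Hcal$.
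\end{proof}

\subsection{An example in genus $0$}

Let $X$ consist of two planes glued crosswise along the segment $[z_1,z_2]$. The function $\sqrt{(f-z_1)/(f-z_2)}$ uniformizes $X$, and $S$ is its Schwarzian derivative with respect to $f$:
\[
S=\frac38\,\frac{(z_1-z_2)^2}{(f-z_1)^2(f-z_2)^2}.
\]
A loop around $P_1$ projects to a double loop around $z_1$, so \eqref{varS} gives $\partial_{z_1}\ln\Det=\frac14(z_1-z_2)^{-1}$. By symmetry,
\[
\Det=C\,|z_1-z_2|^{1/2}.
\]
This provides a check on the constants. A conical point of angle $\beta$ is known to contribute $\frac1{12}\bigl(\frac{2\pi}\beta-\frac\beta{2\pi}\bigr)$ to the heat trace, so here $a_0=-\frac14$. Replacing $f$ by $cf$, $c>0$, multiplies $\zeta(s)$ by $c^{2s}$ and hence the determinant by $c^{-2a_0}=c^{1/2}$, in agreement with the formula.

\end{document}
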